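\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nil}{\mathfrak{Nil}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cts}{\mathrm{cts}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
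\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{Uniqueness of relative Chern characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\numberwithin{equation}{section}
\section{Introduction}

Fix a commutative ring $k$. If $I$ is a nilpotent ideal in a $k$-algebra
$A$, the Chern character of Goodwillie and Jones gives homomorphisms
\begin{equation}\label{intro:ch}
ch_n:K_n(A,I)\to HN_n(A,I)\qquad(n\ge1)
\end{equation}
from relative $K$-theory to relative negative cyclic homology over $k$.
For $k=\Q$, Goodwillie \cite{goo} showed that they are isomorphisms, with
the help of a second character $ch'$ built from Lie algebra homology.
Corti\~nas and Weibel \cite[Theorem 6.5.1]{cw} proved that $ch$ and $ch'$
are naturally homotopic, by comparing explicit chain maps.

The same problem has since appeared in a $p$-adic setting. Beilinson
\cite{bei} adapted the construction of $ch'$ to identify the rational
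continuous relative $K$-theory of a $p$-adic ring with its cyclic homology.
Antieau, Mathew, Morrow and Nikolaus \cite{ammn} obtained such an
identification from the cyclotomic trace. In a footnote following their
Theorem~A, they leave open whether the two identifications are the same.

We approach both comparisons by classifying all natural maps. Our main
result, Theorem \ref{thm:main}, says that for every $k$ and every $n\ge1$
\begin{equation}\label{intro:groups}
\text{each natural map $K_n(A,I)\to HN_n(A,I)$ is $c\cdot ch_n$ for a unique $c\in k$.}
\end{equation}
Here a natural map is just a natural transformation of set-valued functors
of $(A,I)$, in the one degree $n$. It is not assumed to be additive, to come
from a map of spaces or complexes, or to be defined when $I$ is not
nilpotent. The theorem also says that
\begin{equation}\label{intro:spaces}
\text{the space of natural maps $K(A,I)\to HN(A,I)$ is equivalent to the set $k\cdot ch$.}
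\end{equation}

For $k=\Q$, \eqref{intro:spaces} reduces the theorem of Corti\~nas and Weibel
to evaluating both characters on the unit $1+\eps$ of the dual numbers. It
shows in addition that the homotopy is unique up to a contractible choice
(Corollary \ref{cor:cw}). Theorem \ref{thm:padic} is a $p$-adic counterpart
of \eqref{intro:spaces}. It implies that the identifications of \cite{bei}
and \cite{ammn} agree, and hence that Beilinson's map lifts the Chern
character (Corollary \ref{cor:bei}).

The closest uniqueness results are those of Tabuada \cite{tab} and
Blumberg, Gepner and Tabuada \cite{bgt}, which characterize trace maps among
maps of additive invariants of dg or stable categories. In the same
setting, Ramzi \cite{ram} computed the endomorphisms of $THH$. These results
use the corepresentability of $K$-theory, and they do not apply to a map
defined only for nilpotent ideals in ordinary rings. Other comparisons
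involving the Lie-theoretic character are due to Hennion \cite{hen} in
characteristic zero, and to Huber and Kings \cite{hk} for $p$-adic fields.

Several of our tools are old. Free simplicial resolutions were applied to
$K$-theory by Keune \cite{keu}, and to cyclic homology by Feigin and Tsygan
\cite{ft}. Towers of nilpotent quotients of free algebras come from the
theory of Cuntz and Quillen \cite{cq}; see also \cite{cor1}. The principle
that maps out of cyclic homology can be compared on free algebras, where
the mapping spaces are discrete, has recently been used by Erlikhman
\cite{erl}. The cone and suspension rings are those of Karoubi--Villamayor
\cite{kv} and Wagoner \cite{wag}. The use of a growth condition to obtain a
$p$-adic Poincar\'e lemma follows Monsky and Washnitzer \cite{mw}.

Section \ref{sec:free} collects some facts about free algebras and
simplicial spectra. In Section \ref{sec:res} we resolve $(A,I)$ by objects
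whose $K$-theory lies in degrees $\ge1$ and whose negative cyclic homology
lies in degrees $\le1$. In Section \ref{sec:cone} we realize certain homotopy
colimits by ordinary algebras, so that a map given only on homotopy groups
can be applied to them. The main theorem is proved in Section
\ref{sec:main}, and Section \ref{sec:padic} treats $p$-adic rings.

\numberwithin{equation}{subsection}
\subsection*{Notation}
Algebras are associative and unital, and the zero algebra is allowed.
Homomorphisms are unital unless we say otherwise. A \emph{pair} $(A,I)$ is a
$k$-algebra with a two-sided ideal, and $\Nil$ is the category of pairs in
which the ideal is nilpotent. All algebras lie in a fixed universe.

We regard chain complexes as spectra. We write $HH(A)$ for the Hochschild
complex over $k$, computed on a flat simplicial resolution if $A$ is not
flat, and we set $HN(A)=HH(A)^{hS^1}$. For flat $A$ these are the usual
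complexes of \cite{lod}. We write $K(A)$ for nonconnective $K$-theory, and
$E(A,I)$ for the fiber of $E(A)\to E(A/I)$. If $I$ is nilpotent, then
$K_i(A,I)=0$ for $i\le0$ \cite[2.3]{bei}. Moreover $1+I\to K_1(A,I)$ is then
onto, since a matrix in $GL(I)$ can be made diagonal by elementary
operations. The Chern character is a natural map of spectra $ch:K\to HN$
lifting the Dennis trace $K\to HH$; see \cite{mc1}.

A \emph{natural map} between functors with values in spectra or spaces is a
morphism in the $\infty$-category of functors, and $\Map(E,F)$ is the space
of such maps. Colimits of spectra and spaces are homotopy colimits. An
object is \emph{$d$-connective} if $\pi_i=0$ for $i<d$, and
\emph{$d$-truncated} if $\pi_i=0$ for $i>d$. A space is \emph{discrete} if its
components are contractible.

\section{Free algebras and simplicial spectra}\label{sec:free}

This section contains the material that is common to the nilpotent and the
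$p$-adic case. Its first two subsections are standard.

\subsection{Adjoining free variables}
For a $k$-algebra $B$ and a set $Y$, let $B\langle Y\rangle$ be the free
product of $B$ with the free algebra $k\langle Y\rangle$. We grade it by
\emph{weight}, giving $B$ weight $0$ and the letters in $Y$ weight $1$.
A subscript $w$ denotes the part of weight $w$.

\begin{lem}\label{lem:free}
Let $B$ be a flat $k$-algebra, let $P=B\langle Y\rangle$, and let $w\ge1$.
Then $HH_i(P)_w=0$ for $i\ge2$, and $w\cdot HC_i(P)_w=0$ for $i\ge1$.
\end{lem}

\begin{proof}
Let $V$ be the free $k$-module on $Y$. Since $P$ is the tensor algebra over
$B$ of $B\otimes V\otimes B$, there is an exact sequence of graded
$P$-bimodules
\[
0\to P\otimes V\otimes P\to P\otimes_BP\to P\to0 .
\]
The first term is a free bimodule. As a $B$-bimodule,
$P=B\oplus(B\otimes W\otimes B)$, where $W$ is a flat $k$-module in positive
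weights. So $P^e$ is flat over $B^e$, and
$\Tor^{P^e}_i(P\otimes_BP,P)=\Tor_i^{B^e}(B,P)$. For $i\ge1$ this group has
weight $0$, because $B\otimes W\otimes B$ is a flat bimodule. The long exact
sequence of $\Tor^{P^e}(-,P)$ gives the first assertion.

By Connes' exact sequence, $S:HC_{i+2}(P)_w\to HC_i(P)_w$ is therefore onto
for $i\ge1$. Every derivation acts as zero on the image of $S$
\cite[4.1.10]{lod}, and the derivation defined by the grading acts as
multiplication by $w$.
\end{proof}

For a pair $(A,I)$ and $N\ge1$, put $Q_N(A,I)=(A/I^N,I/I^N)$.

\begin{cor}\label{cor:prozero}
Let $P$ be as above and let $J=(Y)$. If $i\ge2$ and $N'\ge(i+1)N$, the map
$HH_i(Q_{N'}(P,J))\to HH_i(Q_N(P,J))$ is zero.
\end{cor}

\begin{proof}
The algebras are flat and graded, and the relative groups are the parts of
positive weight. In weights $w<N'$ the Hochschild complexes of $P/J^{N'}$
and $P$ coincide, so the source vanishes. In weights $w\ge N'$ the module
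$(P/J^N)^{\otimes i+1}$ is zero, so the target vanishes.
\end{proof}

\subsection{Skeleta}\label{subsec:sk}
An \emph{$m$-diagram} is a contravariant functor on the poset of nonempty
subsets of $[m]=\{0,\dots,m\}$. This poset is contractible, so the colimit of
a constant $m$-diagram of spectra is its value. If $m\ge1$, an $m$-diagram
$V$ determines two $(m-1)$-diagrams, $V'(S)=V(S)$ and $V''(S)=V(S\cup\{m\})$.
For diagrams of spectra, $\colim V$ is the pushout of
\begin{equation}\label{eq:pushout}
\colim V'\longleftarrow\colim V''\longrightarrow V(\{m\}).
\end{equation}
It has a finite filtration with quotients
$\bigoplus_{|S|=j+1}\Sigma^jV(S)$, for $0\le j\le m$. Let
\[
t:\colim V\to\Sigma^mV([m])
\]
be the projection to the last quotient. It is induced by the map from $V$
to the diagram with value $V([m])$ at $[m]$ and $0$ elsewhere. The fiber of
$t$ is built from the quotients with $j<m$. Hence
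\begin{equation}\label{eq:inj}
\text{if all $V(S)$ are $d$-truncated, then $t$ is injective on $\pi_{m+d}$.}
\end{equation}

A simplicial object $V_\bullet$ gives an $m$-diagram $S\mapsto V_{|S|-1}$,
whose maps are face operators. For a simplicial spectrum, we write
$\sk_mV$ for the colimit of this diagram. By \cite[1.2.4.17]{ha} it is the
colimit of $V$ over $\Delta_{\le m}^{\op}$, that is, the $m$-skeleton of the
realization $|V|$. Hence
\begin{equation}\label{eq:surj}
\text{if all $V_q$ are $d$-connective, then $\cofib(\sk_mV\to|V|)$ is
$(m+d+1)$-connective.}
\end{equation}

\subsection{A retraction lemma}
Let $\cC$ be a category. Let $\cX$ be the $\infty$-category of spectra, with
$d$ any integer, or that of pointed spaces, with $d=1$. Suppose given a
functor
\[
R:\Fun(\cC,\cX)\to\Fun(\cC\times\Delta^{\op},\cX)
\]
and an augmentation $\epsilon_D:RD\to D$, natural in $D$. Consider functors
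$E,F:\cC\to\cX$ such that:
\begin{enumerate}
\item[(i)] the natural map $|RE|\to E$ has a section;
\item[(ii)] the values of $RE$ are $d$-connective;
\item[(iii)] $\epsilon_F$ factors through a functor
$G:\cC\times\Delta^{\op}\to\cX$ with $d$-truncated values.
\end{enumerate}

\begin{lem}\label{lem:retract}
Under these hypotheses $\Map(E,F)$ is discrete, and the homotopy class of
$\phi:E\to F$ is determined by $\pi_d(R\phi)$.
\end{lem}

\begin{proof}
Consider the composite
\[
\Map(E,F)\to\Map(RE,RF)\to\Map(RE,G)\to\Map(|RE|,F)\to\Map(E,F),
\]
where the last map is restriction along the section. It is homotopic to
the identity, because $\epsilon_F\circ R\phi\simeq\phi\circ\epsilon_E$
naturally in $\phi$. By (ii) and (iii), the middle space is the set of
natural homomorphisms $\pi_dRE\to\pi_dG$. So $\Map(E,F)$ is a retract of this
set, and both assertions follow.
\end{proof}

\section{Resolutions of nilpotent ideals}\label{sec:res}

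The category $\Nil$ has no free objects, since the order of nilpotence is not
bounded. We therefore resolve a pair once for each order, and pass to the
limit.

\subsection{A tower of cotriple resolutions}
Let $\Nil_N$ be the category of pairs with $I^N=0$. The functor
$(A,I)\mapsto(A,I)$ from $\Nil_N$ to $\mathrm{Sets}\times\mathrm{Sets}$ has
the left adjoint
\[
(S,Y)\mapsto Q_N\bigl(k\langle S\sqcup Y\rangle,(Y)\bigr).
\]
Let $\bot_N$ be the resulting cotriple. For $(A,I)$ in $\Nil$, define a
simplicial pair by
\[
X^N_q=\bot_N^{q+1}Q_N(A,I).
\]
The augmentation $X^N_\bullet\to Q_N(A,I)$ is a weak equivalence on algebras
and on ideals \cite[8.6.10]{wei}, and hence on the quotient algebras.

A map $Z\to Z'$ from an object of $\Nil_{N+1}$ to an object of $\Nil_N$
induces a map $\bot_{N+1}Z\to\bot_NZ'$, sending letters to letters. This is
compatible with the counits and comultiplications. Starting from
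$Q_{N+1}(A,I)\to Q_N(A,I)$, we obtain maps of augmented simplicial pairs
$X^{N+1}_\bullet\to X^N_\bullet$. By induction on $q$, they are onto on both
algebras and ideals.

For a functor $D$ from $\Nil$ to spectra or pointed spaces, we set
\begin{equation}\label{eq:R}
RD(A,I)_q=\holim_ND(X^N_q).
\end{equation}
The tower $Q_N(A,I)$ is eventually constant, so
$D(A,I)\to\holim_ND(Q_N(A,I))$ is an equivalence. This gives an augmentation
$RD\to D$, natural in $D$.

\subsection{The two estimates}

\begin{prop}\label{prop:K}
The values of $RK$ are $1$-connective, and $|RK|\to K$ is an equivalence.
\end{prop}

\begin{proof}
Each $K(X^N_q)$ is $1$-connective. The maps $K_1(X^{N+1}_q)\to K_1(X^N_q)$
are onto, because the maps of ideals are. The Milnor sequence gives the
first assertion.

The relative $K$-theory of a nilpotent ideal in a simplicial ring can be
computed degreewise. For square-zero ideals this is \cite[Lemma I.2.2]{goo},
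and the general case follows by filtering by powers of the ideal; see also
\cite[3.1.4]{dgm}. The $K$-theory of simplicial rings preserves weak
equivalences, so $|K(X^N_\bullet)|\simeq K(Q_N(A,I))$.

It remains to see that
$|\holim_NK(X^N_\bullet)|\to\holim_N|K(X^N_\bullet)|$ is an equivalence.
This is true with $\sk_m$ in place of realization, since finite colimits of
spectra commute with limits. By \eqref{eq:surj} and the Milnor sequence, that
replacement changes neither side in degrees less than $m$. Now let $m$ grow.
\end{proof}

\begin{prop}\label{prop:HN}
The values of $RHN$ are $1$-truncated, and the map
\[
\pi_1RHN(A,I)_q\to\lim_NHH_1(X^N_q)
\]
is injective.
\end{prop}

\begin{proof}
Write $X^{N'}_q=Q_{N'}(P,J)$, with $P$ free and $J$ generated by some of the
letters. For $N\le N'$, the map $X^{N'}_q\to X^N_q$ factors through $Q_N(P,J)$.
By Corollary \ref{cor:prozero}, the tower $\{HH_i(X^N_q)\}_N$ is pro-zero for
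each $i\ge2$. Thus $H=\holim_NHH(X^N_q)$ is $1$-truncated, and
$\pi_1H=\lim_NHH_1(X^N_q)$. Since limits commute with one another,
$RHN(A,I)_q=H^{hS^1}$. This spectrum is again $1$-truncated, and
$\pi_1(H^{hS^1})=H^0(BS^1;\pi_1H)=\pi_1H$.
\end{proof}

\section{Algebras which realize homotopy colimits}\label{sec:cone}

Throughout this section, $\phi:K_n\to HN_n$ is a natural transformation of
set-valued functors on $\Nil$, and $U$ stands for either $K$ or $HN$. We show
that $\phi$ extends to colimits of $m$-diagrams.

\subsection{Non-unital homomorphisms}
Let $A^+=k\oplus A$ be obtained by adjoining a new unit to $A$. Since
$A^+\cong k\times A$ and $U$ preserves finite products, the map
$U(A^+,I)\to U(A,I)$ is an equivalence. A non-unital homomorphism $A\to B$
gives a unital one $A^+\to B^+$. In this way $U$ is a functor, and $\phi$ is
natural, for non-unital homomorphisms of pairs.

\begin{lem}\label{lem:additive}
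The map $\phi$ is additive.
\end{lem}

\begin{proof}
The two projections identify $\pi_nU(A\times A,I\times I)$ with
$\pi_nU(A,I)^2$. By Morita invariance, the corner inclusion identifies
$\pi_nU(A,I)$ with $\pi_nU(M_2A,M_2I)$. Under these identifications, the
diagonal inclusion $A\times A\to M_2A$ induces addition. All of these maps
commute with $\phi$.
\end{proof}

\subsection{The mapping cone}
Let $\Gamma$ be the ring of $\mathbb N\times\mathbb N$ integer matrices with
finitely many nonzero entries in each row and column. Let $M_\infty$ be the
ideal of finite matrices, and put $\bar\Gamma=\Gamma/M_\infty$. Write
$\Gamma A=\Gamma\otimes_\Z A$, and similarly for $M_\infty$ and $\bar\Gamma$.
Since $\bar\Gamma$ is torsion-free, $\Gamma A/M_\infty A=\bar\Gamma A$.
The algebra $\Gamma A$ is an infinite sum ring, so $U(\Gamma A)=0$; see
\cite{wag} and \cite[2.3]{cor2}.

For a homomorphism $f:A\to B$, put
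\[
C(f)=\Gamma B\times_{\bar\Gamma B}\bar\Gamma A .
\]
This is an extension of $\bar\Gamma A$ by $M_\infty B$. If
$f:(A,I)\to(B,J)$ is a map in $\Nil$, then $C(f)\to C(A/I\to B/J)$ is onto
with nilpotent kernel. Using this kernel, we regard $C(f)$ as an object
of $\Nil$.

\begin{lem}\label{lem:cone}
For a map $f$ in $\Nil$ there is an equivalence $\cofib U(f)\simeq U(C(f))$,
natural in $f$, which extends the map induced by the corner inclusion
$B\to C(f)$. These equivalences commute with every natural map of spectra
$K\to HN$ on $\Nil$.
\end{lem}

\begin{proof}
The corner inclusions give a commutative diagram, natural in $f$:
\[
\begin{CD}
A@>>>\Gamma A@>>>\bar\Gamma A\\
@VfVV@VVV@|\\
B@>>>C(f)@>>>\bar\Gamma A.
\end{CD}
\]
Write $C=C(f)$, and let $e_{ii}\in M_\infty B$ be the diagonal matrix units.
The ideal $M_\infty B=Ce_{11}C=\bigoplus_iCe_{ii}$ is idempotent, and it is
projective as a left $C$-module. So
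$\Tor^C_i(\bar\Gamma A,\bar\Gamma A)=0$ for $i>0$. As $e_{11}Ce_{11}=B$, the
bottom row gives a sequence of categories of perfect complexes which is exact
up to direct summands. By the localization theorems for $K$-theory
\cite{sch} and cyclic homology \cite{kel}, $U$ takes this row to a cofiber
sequence. The top row is the special case $f=\mathrm{id}$.

Therefore $U$ takes the left square to a pushout square in which the upper
right corner is zero. Comparing with $A/I\to B/J$, we see that the same holds
for the corresponding square of pairs. This gives the equivalence. It
commutes with natural maps $K\to HN$ because it is obtained by applying $U$
to a square of pairs.
\end{proof}

\subsection{Colimits of $m$-diagrams}

\begin{prop}\label{prop:T}
There are a functor $T_m$ from $m$-diagrams in $\Nil$ to $\Nil$ and natural
equivalences
\[
\colim U(X)\simeq U(T_mX),
\]
which commute with every natural map $K\to HN$. Under these equivalences,
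the map $U(X(\{0\}))\to\colim U(X)$ is induced by a natural non-unital
homomorphism $X(\{0\})\to T_mX$.
\end{prop}

\begin{proof}
Given maps $Z_1\leftarrow Z_0\to Z_2$ in $\Nil$, let
$\Pi(Z_1\leftarrow Z_0\to Z_2)$ be the mapping cone $C(Z_0\to Z_1\times Z_2)$.
Apply Lemma \ref{lem:cone} and change the sign on the summand $U(Z_2)$. This
identifies $U(\Pi)$ with the pushout of $U(Z_1)\leftarrow U(Z_0)\to U(Z_2)$.
The map from $U(Z_1)$ is induced by the non-unital homomorphism
$Z_1\to Z_1\times Z_2\to\Pi$.

Put $T_0X=X(\{0\})$. For $m\ge1$, let $X^c$ be the constant $(m-1)$-diagram
with value $X(\{m\})$, and put
\[
T_mX=\Pi\bigl(T_{m-1}X'\leftarrow T_{m-1}X''\to T_{m-1}X^c\bigr).
\]
Since $\colim U(X^c)\simeq U(X(\{m\}))$, all assertions follow from
\eqref{eq:pushout} by induction.
\end{proof}

\begin{cor}\label{cor:extend}
There are homomorphisms
\[
\phi_X:\pi_n\colim K(X)\to\pi_n\colim HN(X),
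\]
natural in the $m$-diagram $X$ and additive in $\phi$. If $X$ is constant,
then $\phi_X=\phi$. If $\phi=c\cdot ch_n$, then $\phi_X$ is induced by
$c\cdot ch$.
\end{cor}

\begin{proof}
Evaluate $\phi$ on $T_mX$, and use Lemma \ref{lem:additive}. If $X$ is
constant, then $X(\{0\})\to T_mX$ induces the canonical equivalence on $U$,
and it commutes with $\phi$.
\end{proof}

\section{Natural maps from $K$-theory to negative cyclic homology}
\label{sec:main}

We now prove \eqref{intro:groups} and \eqref{intro:spaces}. The preceding
sections reduce both to a calculation with units.

\subsection{Degree one}
Let $\delta:K_1(A,I)\to HH_1(A,I)$ be the Dennis trace. For a unit $u$ of a
flat commutative algebra $A$, the Dennis trace of $u$ is
$\dlog u\in\Omega^1_{A/k}=HH_1(A)$.

\begin{lem}\label{lem:one}
Every natural homomorphism $\psi:K_1\to HH_1$ on $\Nil$ equals $c\,\delta$ for
a unique $c\in k$. The constant is determined by the value of $\psi$ on
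$1+\eps\in K_1(k[\eps],(\eps))$, where $\eps^2=0$.
\end{lem}

\begin{proof}
The values of $\psi$ on the units $1+x$ of the algebras $k[x]/(x^N)$ define
an element of
\[
\lim_N\Omega^1_{(k[x]/(x^N))/k}=k[[x]]\,dx .
\]
Write it as $f(x)\dlog(1+x)$. Apply $\psi$ to the identity
$1+z=(1+x)(1+y)$, where $z=x+y+xy$, in the algebras $k[x,y]/(x,y)^N$. In the
limit we get
\[
f(z)\bigl(\dlog(1+x)+\dlog(1+y)\bigr)=f(x)\dlog(1+x)+f(y)\dlog(1+y).
\]
Comparing coefficients of $dx$ gives $f(z)=f(x)$. Setting $x=0$ shows that
$f$ is a constant $c$. Every element of $K_1(A,I)$ is the image of $1+x$
under a map $(k[x]/(x^N),(x))\to(A,I)$, so $\psi=c\,\delta$. Finally,
$\psi(1+\eps)=c(1-\eps)\,d\eps$, and this determines $c$.
\end{proof}

\subsection{Main theorem}

\begin{thm}\label{thm:main}
Let $k$ be a commutative ring. Regard $K(A,I)$ and $HN(A,I)$ as functors of
a $k$-algebra $A$ and a nilpotent ideal $I$.
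\begin{enumerate}
\item[(a)] For each $n\ge1$, every natural transformation of set-valued
functors $K_n(A,I)\to HN_n(A,I)$ equals $c\cdot ch_n$ for a unique $c\in k$.
\item[(b)] The spaces $\Map(K,HN)$ and $\Map(\Omega^\infty K,\Omega^\infty HN)$
are discrete, and $c\mapsto c\cdot ch$ identifies each of them with $k$. The
constant $c$ is determined by the image of $1+\eps$ in $HH_1(k[\eps])$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $\phi$ be such a transformation, and put $m=n-1$. For a pair $Z$, let
$W(Z)$ be the $m$-diagram with value $Z$ at $[m]$ and the zero algebra
elsewhere. Then $\colim U(W(Z))\simeq\Sigma^mU(Z)$. So Corollary
\ref{cor:extend} gives a natural homomorphism
\[
\bar\phi:K_1(Z)\xrightarrow{\ \phi_{W(Z)}\ }HN_1(Z)\to HH_1(Z).
\]
It depends additively on $\phi$, and it equals $c\,\delta$ when
$\phi=c\cdot ch_n$. By Lemma \ref{lem:one}, it is enough to prove that
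$\bar\phi=0$ implies $\phi=0$.

Suppose that $\bar\phi=0$, and let $\xi\in K_n(A,I)$. Write $X^N$ for the
$m$-diagram defined by $X^N_\bullet$. Since $\sk_m$ is a finite colimit,
\[
\sk_mRU(A,I)\simeq\holim_N\,\colim U(X^N).
\]
By Proposition \ref{prop:K} and \eqref{eq:surj}, $\xi$ lifts to
$\pi_n\sk_mRK(A,I)$. The lift gives a compatible family of elements
$\xi_N\in\pi_n\colim K(X^N)$. By naturality, the elements
$\eta_N=\phi_{X^N}(\xi_N)$ also form a compatible family. By the Milnor
sequence, they are the images of one element $\eta\in\pi_n\sk_mRHN(A,I)$.

Consider $t(\eta)\in\pi_1RHN(A,I)_m$. The map $t$ is induced by the maps of
diagrams $X^N\to W(X^N_m)$. So the image of $t(\eta)$ in $HH_1(X^N_m)$ is
$\bar\phi(t\,\xi_N)=0$, for every $N$. By Proposition \ref{prop:HN},
$t(\eta)=0$. By the same proposition and \eqref{eq:inj}, $\eta=0$. Thus
$\eta_N=0$ for all $N$.

Now choose $N$ with $I^N=0$. The augmentation maps $X^N$ to the constant
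diagram with value $(A,I)$, and it sends $\xi_N$ to $\xi$. By Corollary
\ref{cor:extend} it sends $\eta_N$ to $\phi(\xi)$. Hence $\phi(\xi)=0$.

(b) Apply Lemma \ref{lem:retract} to the functor $R$ of \eqref{eq:R}, with
$d=1$, $E=K$, $F=HN$ and $G=RHN$. Its hypotheses hold by Propositions
\ref{prop:K} and \ref{prop:HN}. So $\Map(K,HN)$ is discrete, and a natural map
$\phi$ is determined by $\pi_1(R\phi)$. By the injectivity in Proposition
\ref{prop:HN}, $\pi_1(R\phi)$ is determined by the natural homomorphism
$K_1\to HH_1$ that $\phi$ induces. Lemma \ref{lem:one} finishes the proof
for spectra.

The functor $\Omega^\infty$ commutes with limits, and with realizations of
simplicial connective spectra \cite[1.4.3.9]{ha}. So the same argument
applies to pointed maps $\Omega^\infty K\to\Omega^\infty HN$. The space of
pointed maps is the fiber of
\[
\Map(\Omega^\infty K,\Omega^\infty HN)\to\Map(*,\Omega^\infty HN).
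\]
Since $(k,0)$ is an initial object of $\Nil$, the base is
$\Omega^\infty HN(k,0)$, which is contractible.
\end{proof}

\subsection{Rational algebras}

\begin{cor}\label{cor:cw}
Let $k=\Q$, and let $ch$ and $ch'$ be the natural maps of spaces compared in
\cite{cw}. The space of natural homotopies from $ch$ to $ch'$ is
contractible. So is the space of natural infinite loop structures on $ch'$.
\end{cor}

\begin{proof}
In $HH_1(\Q[\eps])$, the map $ch$ sends $1+\eps$ to $\dlog(1+\eps)=d\eps$.
The map $ch'$ sends it to $B(\log(1+\eps))=B(\eps)=d\eps$, where $B$ is
Connes' operator. Apply Theorem \ref{thm:main}(b).
\end{proof}

\begin{rem}
Noncommutative algebras are essential in Theorem \ref{thm:main}. For
commutative $\Q$-algebras, $K_n(A,I)$ is a sum of eigenspaces for the Adams
operations, and for $n\ge3$ more than one of these can be nonzero. Projecting
to one eigenspace and applying $ch_n$ then gives a natural map which is not
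a multiple of $ch_n$.
\end{rem}

\section{The case of $p$-adic rings}\label{sec:padic}

In this section the ground ring is $\Z$, and $p$ is a prime. Let $\fB$ be the
category of rings considered in \cite[2.2]{bei}: $A$ is $p$-adically complete,
its $p$-power torsion is bounded, and $A/p$ has finite stable rank. Let
$CC(A)$ be the total complex of the cyclic bicomplex \cite[2.1.2]{lod}. For
any ring $A$, put
\[
\widehat{CC}(A)=\lim_iCC(A/p^i),\qquad F(A)=\widehat{CC}(A)[1/p].
\]
Our goal is to compute the natural endomorphisms of $F$ on $\fB$.

Let $\fB_0\subset\fB$ consist of the $p$-torsion-free rings; they are flat over
$\Z$. The inclusion has a left adjoint $A\mapsto A'=A/A[p^\infty]$. If $p^e$
kills $A[p^\infty]$, then multiplication by $p^e$ gives an additive map
$A'\to A$ which is inverse to $A\to A'$ up to the factor $p^e$. So
$F(A)\to F(A')$ is an isomorphism. Thus $F$ factors through the localization
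$\fB\to\fB_0$, and $\Map(F,F)$ can be computed on $\fB_0$.

\subsection{A resolution of finite stable rank}
Free algebras have infinite stable rank in general, so we use a different
cotriple. The functor from pairs to $\mathrm{Rings}\times\mathrm{Sets}$ which
sends $(B,J)$ to the ring $B$ and the set $J$ has the left adjoint
$(B,Y)\mapsto(B\langle Y\rangle,(Y))$. For $A$ in $\fB_0$, let
\[
(P_\bullet,J_\bullet)\to(A,pA)
\]
be the associated cotriple resolution, and put $\bar P_q=P_q/J_q$. There are
sets $Y_0,Y_1,\dots$ such that
\[
P_q=A\langle Y_0\sqcup\dots\sqcup Y_q\rangle,\qquad J_q=(Y_q),\qquad
\bar P_q=A\langle Y_0\sqcup\dots\sqcup Y_{q-1}\rangle .
\]
These rings are flat over $\Z$. By \cite[8.6.10]{wei}, $P_\bullet\to A$ is a
simplicial homotopy equivalence of rings, and $J_\bullet\to pA$ is one of
sets. In particular $\pi_0\bar P_\bullet=A/p$.

Let $M_\bullet$ be the kernel of $P_\bullet\to A/p$. The augmentation sends
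every letter into $pA$, so $M_q$ is generated by $p$ and the letters. Let
$P_\bullet^\wedge$ and $\bar P_\bullet^\wedge$ be the $M_\bullet$-adic
completions. If we grade $P_q$ by the total number $v$ of letters, then
$P_q^\wedge$ is the product of the $p$-adic completions of the graded pieces.
So it is $p$-adically complete and $p$-torsion-free. The product over $v\ge1$
is an ideal contained in the Jacobson radical, and the quotient is $A$.
Hence $P_q^\wedge/p$ has the same stable rank as $A/p$. All of this holds for
$\bar P_q^\wedge$ as well, so both rings lie in $\fB_0$.

For a functor $D$ from $\fB_0$ to spectra, we now define
\begin{equation}\label{eq:Rp}
RD(A)_q=\fib\bigl(D(P^\wedge_q)\to D(\bar P^\wedge_q)\bigr).
\end{equation}
It is augmented to $D(A)$ by means of $P^\wedge_\bullet\to A$. For each $q$ the
homomorphism $P^\wedge_q\to\bar P^\wedge_q$ has a section. So $RD(A)_q$ is a
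direct summand of $D(P_q^\wedge)$, and $RF(A)_q$ is the kernel of
$F(P^\wedge_q)\to F(\bar P^\wedge_q)$. In particular it is $0$-connective.

\begin{lem}\label{lem:section}
The natural map $|RF|\to F$ has a section.
\end{lem}

\begin{proof}
Completion gives natural maps
\[
\fib\bigl(|F(P_\bullet)|\to|F(\bar P_\bullet)|\bigr)\to|RF(A)|\to F(A).
\]
We claim that the composite is an equivalence. The map
$|F(P_\bullet)|\to F(A)$ is an equivalence, because any functor preserves
simplicial homotopies. So we must show that $|F(\bar P_\bullet)|=0$.

For $r\ge1$, the elements $p$ and $0$ are joined by a $1$-simplex of the
simplicial ring $\bar P_\bullet^{\otimes r}$. Multiplication by this simplex
gives an additive homotopy from multiplication by $p$ to zero. Being
additive, the homotopy extends to the degreewise $p$-adic completion. That
completion therefore becomes acyclic when $p$ is inverted. In each chain
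degree, $F(\bar P_\bullet)$ is a finite sum of such acyclic simplicial
groups. Hence its total complex is acyclic.
\end{proof}

\subsection{Chains of logarithmic growth}
The torsion in Lemma \ref{lem:free} has unbounded order, so it can survive
completion followed by inversion of $p$. But a chain of weight $w$ maps to
a multiple of $p^w$ in $\widehat{CC}(A)$. This leaves room to divide by
powers of $w$.

\begin{prop}\label{prop:G}
The augmentation $RF\to F$ factors through a functor $G$ on
$\fB_0\times\Delta^{\op}$ whose values are complexes with no homology in
positive degrees.
\end{prop}

\begin{proof}
Let $L_q$ be the kernel of
\[
\lim_iCC(P_q/M_q^i)\to\lim_iCC(\bar P_q/M_q^i\bar P_q).
\]
Since $M_q^i$ contains $p^i$ and maps into $p^iA$, there is a map
$e:L_q\to\widehat{CC}(A)$, and the augmentation factors naturally as
$RF(A)_q\to L_q[1/p]\to F(A)$.

Grade $CC(P_q)$ by the total number $v$ of letters and by the number $w$ of
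letters from $Y_q$. Then
\[
L_q=\prod_{w\ge1}L_{q,w},\qquad
L_{q,w}=\prod_{v}\ \lim_i\ CC(P_q)_{v,w}/p^i .
\]
These are complexes of torsion-free $\Z_p$-modules. Apply Lemma
\ref{lem:free} with $k=\Z/p^i$, $B=\bar P_q/p^i$ and $Y=Y_q$. It shows that $w$
kills the homology of $CC(P_q)_{v,w}/p^i$ in positive degrees. By the Milnor
sequence,
\begin{equation}\label{eq:w2}
w^2\cdot H_j(L_{q,w})=0\qquad(j\ge1).
\end{equation}
The simplicial operators need not preserve the weight $w$, but they do preserve
the filtration $\Fil^w=\prod_{w'\ge w}L_{q,w'}$. Indeed, $\Fil^w$ is the closure
of the span of the tensors $a_0\otimes\dots\otimes a_r$ with $a_j\in J_q^{w_j}$
and $\sum w_j\ge w$. This description also shows that $\Fil^w$ is natural in
$A$, and that
\begin{equation}\label{eq:pw}
e(\Fil^w)\subset p^w\,\widehat{CC}(A).
\end{equation}

Put $\ell(w)=1+\lfloor\log_pw\rfloor$. Define a subcomplex
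\[
G_q\ \subset\ \lim_w\,(L_q/\Fil^{w+1})[1/p]=\prod_{w\ge1}L_{q,w}[1/p]
\]
as follows. A chain $z=(z_w)$ lies in $G_q$ if there is an integer $a\ge0$
such that $p^{a\ell(w)}z_w\in L_{q,w}$ for all $w$. Since $\ell$ is
nondecreasing, it is equivalent to ask that for each $w$ the class of
$p^{a\ell(w)}z$ in $(L_q/\Fil^{w+1})[1/p]$ lift to some $y_w\in L_q$. The
second condition involves only the filtration. So $G_\bullet$ is a simplicial
complex, natural in $A$. It contains $L_\bullet[1/p]$ because $\ell\ge1$.

Since $w-a\ell(w)\to\infty$, \eqref{eq:pw} shows that $\sum_we(z_w)$ converges
in $F(A)$. It also shows that the sum equals $\lim_wp^{-a\ell(w)}e(y_w)$ for
any choice of the lifts $y_w$. So $e$ extends to an augmentation
$G_\bullet\to F(A)$, natural in $A$.

Finally, let $z\in G_q$ be a cycle of positive degree, with $a$ as above.
The $p$-adic valuation of $w$ is at most $\ell(w)$. So by \eqref{eq:w2} there
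are chains $u_w\in L_{q,w}$ with boundary $p^{(a+2)\ell(w)}z_w$. Then
$(p^{-(a+2)\ell(w)}u_w)_w$ lies in $G_q$, and its boundary is $z$.
\end{proof}

Write $\Z_p\{x\}$ and $\Z_p\{x,y\}$ for the $p$-adic completions of the
polynomial rings $\Z[x]$ and $\Z[x,y]$. They belong to $\fB_0$.

\begin{thm}\label{thm:padic}
The space of natural endomorphisms of the spectrum-valued functor $F$ on
$\fB$ is discrete. Its components are the multiplications by the elements
of $\Q_p$.
\end{thm}

\begin{proof}
We work on $\fB_0$. By Lemma \ref{lem:section} and Proposition \ref{prop:G},
Lemma \ref{lem:retract} applies to the functor \eqref{eq:Rp}, with $d=0$ and
$E=F$. So $\Map(F,F)$ is discrete. Since $RF(A)_q$ is a summand of
$F(P_q^\wedge)$, an endomorphism $\phi$ is determined by the natural
endomorphism $\phi_0$ that it induces on $\pi_0F$.

The group $\pi_0F(A)$ is a quotient of $A[1/p]$, and equals $A[1/p]$ when
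$A$ is commutative. Let $f=\phi_0(x)\in\Z_p\{x\}[1/p]$. Naturality and
additivity give $f(x+y)=f(x)+f(y)$ in $\Z_p\{x,y\}[1/p]$. Hence $f=cx$ for
some $c\in\Q_p$. Every element of $A$ is the image of $x$ under a
homomorphism $\Z_p\{x\}\to A$, so $\phi_0$ is multiplication by $c$.
\end{proof}

\subsection{Comparison of the two equivalences}
As in \cite{ammn}, coefficients $\Q_p$ indicate $p$-completion followed by
inversion of $p$, and $K^{\cts}(A,(p))=\holim_iK(A/p^i,(p))$. On $\fB$, the
derived theory $HC(A;\Q_p)$ of \cite{ammn} is $F(A)$. This is clear on
$\fB_0$, and neither functor changes when $A$ is replaced by $A'$. We use the
following facts.

First, Beilinson \cite[2.2]{bei} constructs a natural equivalence on $\fB$,
\[
\beta:K^{\cts}(A,(p);\Q_p)\to\Sigma F(A).
\]
It is built from Lazard's isomorphism between group and Lie algebra
homology, and from the Loday--Quillen--Tsygan map. In degree one these are
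the logarithm and the trace. We choose the overall sign of $\beta$ so that
$\beta(\exp p^2)=p^2$ for $A=\Z_p$.

Second, the version for $TC$ of \cite[Theorem A]{ammn} gives a natural
equivalence
\[
\alpha:TC(A,(p);\Q_p)\to\Sigma F(A)
\]
whose composite with $B:\Sigma F(A)\to HN(A;\Q_p)$ is the canonical map from
$TC$ to $HN$. On $K$-theory, this canonical map gives the Chern character.
We choose the signs of $\alpha$ and $B$ so that $B$ induces $a\mapsto da$ from
$HC_0$ to $HH_1$.

Third, by McCarthy's theorem \cite{mc2}, the cyclotomic trace
$K(A/p^i,(p))\to TC(A/p^i,(p))$ is an equivalence after $p$-completion.
Passing to the limit gives a natural map
\[
\gamma:TC(A,(p);\Q_p)\to K^{\cts}(A,(p);\Q_p),
\]
which is compatible with the maps from $K(A,(p);\Q_p)$ to both sides.

\begin{cor}\label{cor:bei}
The natural maps $\beta\gamma$ and $\alpha$ are homotopic, and the space of
homotopies is contractible. Consequently, the composite
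\[
K(A,(p);\Q_p)\to K^{\cts}(A,(p);\Q_p)\xrightarrow{\ \beta\ }\Sigma F(A)
\xrightarrow{\ B\ }HN(A;\Q_p)
\]
is naturally homotopic to the Chern character.
\end{cor}

\begin{proof}
By Theorem \ref{thm:padic}, $\beta\gamma\alpha^{-1}$ is homotopic to some
$c\in\Q_p$, by an essentially unique homotopy. We must show that $c=1$.

For commutative $A$ in $\fB_0$, the map $a\mapsto\alpha(\exp(p^2a))$ from $A$
to $A[1/p]$ is natural and additive. As in the proof of Theorem
\ref{thm:padic}, it is multiplication by some $c'\in\Q_p$. Take $A=\Z_p\{x\}$
and $a=x$, and apply $B$. In $HH_1(A;\Q_p)=A[1/p]\,dx$ we obtain
\[
c'\,dx=\dlog\exp(p^2x)=p^2\,dx .
\]
So $c'=p^2$. Thus for $A=\Z_p$ both $\alpha$ and $\beta\gamma$ send
$\exp p^2$ to $p^2$, and $c=1$.
\end{proof}

\subsection{Naturality}
Unlike Theorem \ref{thm:main}(a), Theorem \ref{thm:padic} concerns maps of
spectra. We do not have a version on $\fB$ for a single homotopy group,
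because the cone rings of Section \ref{sec:cone} have infinite stable rank.
However, to conclude that $\beta\gamma$ and $\alpha$ agree on homotopy groups,
one only needs $\beta$ to be functorial on one finite diagram at a time.

\begin{prop}
For $n\ge0$, let $\phi_n$ be a natural endomorphism of $\pi_nF$ on $\fB$.
Suppose that for each diagram in $\fB$ indexed by a finite poset, the $\phi_n$
are induced by an endomorphism of the corresponding diagram of spectra. Then
all the $\phi_n$ are multiplication by the same $c\in\Q_p$.
\end{prop}

\begin{proof}
As in the proof of Theorem \ref{thm:padic}, $\phi_0$ is a scalar. Subtracting
it, we may assume that $\phi_0=0$. Fix $n$ and $A$; we may assume that $A$ lies
in $\fB_0$. The $n$-diagrams defined by $P^\wedge_\bullet$ and
$\bar P^\wedge_\bullet$ form, together with $A$, a diagram indexed by a finite
poset. So there is an endomorphism $\psi$ of the $n$-diagram defined by
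$RF(A)$, which vanishes on each $\pi_0$ and is compatible with $\phi_n$ on
$\pi_nF(A)$.

By Lemma \ref{lem:section} and \eqref{eq:surj}, any $\xi\in\pi_nF(A)$ lifts to
some $\tilde\xi\in\pi_n\sk_nRF(A)$. We have
$t(\psi\tilde\xi)=\psi(t\tilde\xi)=0$. By \eqref{eq:inj}, the image of
$\psi\tilde\xi$ in $\pi_n\sk_nG$ is therefore zero. Its further image in
$\pi_nF(A)$ is $\phi_n(\xi)$, so $\phi_n(\xi)=0$.
\end{proof}

\end{document}
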